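\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Hor}{Hor}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Renewal theory for singular random walks]{Renewal theory for singular random walks\\ on locally compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U=\sum_{n\ge0}\mu^{(n)}$ be the potential of a transient adapted random walk on a locally compact group $G$. We ask when the kernel $g*U$ can fail to vanish at infinity, without assuming that $\mu$ is spread out. For every law on a compactly generated Lie group, and for every compactly supported law on an arbitrary group, we prove that $G$ must be a semi-direct product $N\rtimes\Z$ or $N\rtimes\R$ with a compacting action. For compactly supported laws we find exactly which walks and which directions give a non-zero limit. Some restriction is necessary: the conclusion fails for a singular symmetric walk on the horocyclic group of a tree.

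\emph{Key words:} random walk, renewal theory, singular measure, amenable hyperbolic group, totally disconnected group
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

A transient random walk on a locally compact group is of \emph{type II} if its potential kernel $g*U$ does not tend to zero at infinity. The first problem of renewal theory is to find the groups that carry such walks. Among Abelian groups these are the compact extensions of $\Z$ and $\R$ (Port and Stone \cite{PS}), and non-amenable groups carry none (Derriennic and Guivarc'h \cite{DG}); see also \cite{BR,Su} for the non-Abelian theory. \'Elie \cite{El} treated spread out walks on almost connected groups, where non-unimodular examples such as $\Aff(\R)$ appear. Brofferio \cite{Br} determined the limits of the kernel on the affine group $\Aff(\T)$ of a homogeneous tree.

The spread out hypothesis excludes every finitely supported law on a non-discrete group, for instance the products of random rational affinities viewed in $\Aff(\R)$ or $\Aff(\mathbb Q_p)$. It supplies the equicontinuity of the kernel in the starting point, on which the method of periods rests. In \cite{Br} it is removed for certain groups in certain directions, but it is still needed at the fixed end of the tree, even for $\Aff(\mathbb Q_p)$.

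Here we drop this hypothesis. We classify the groups of type II for \emph{all} laws on compactly generated Lie groups, with no moment condition, and for compactly supported laws on \emph{all} locally compact groups (Theorem \ref{A}). They are the compact extensions of $\Z$ and $\R$ and the non-elementary amenable hyperbolic groups of \cite{CCMT}. For compactly supported laws we also obtain a necessary and sufficient condition and describe the limits (Theorem \ref{B}). One might expect the classification to hold for every law on every group. It does not: a unimodular group that is a union of compact subgroups can carry a symmetric walk of type II (Theorem \ref{C}).

The closest earlier result for singular laws on general groups is the solution of the concentration function problem by Jaworski, Rosenblatt and Willis \cite{JRW} and Jaworski \cite{Ja}. In our language it concerns walks along which some homomorphism to $\Z$ increases by exactly one at each step.

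Section 1 contains the definitions and statements, and Section 2 three tools valid for every walk. Section 3 deals with Lie groups and Section 4 with general groups. In Section 5 we study the limit measures and build the counterexample. A lemma on Euclidean motions is proved in the Appendix.

\section{Random walks and heights}

Groups are locally compact and second countable, and homomorphisms are continuous. We write $G^\circ$ for the identity component and $m$ for a left Haar measure, with $m(By)=\Delta(y)m(B)$. A \emph{character} is a homomorphism to $\R$. By the Gleason--Yamabe theorem \cite{MZ}, an almost connected group has a largest compact normal subgroup, and the quotient is a Lie group with finitely many components.

\subsection{Heights}
An automorphism $\alpha$ of a group $N$ is \emph{compacting} if there is a compact set $K$ such that every compact $C\subset N$ satisfies $\alpha^n(C)\subset K$ for all large $n$. A \emph{height} on $G$ is a non-zero character $\chi$ with closed image such that, whenever $\chi(t)>0$, the automorphism $x\mapsto t^{-1}xt$ of $N=\ker\chi$ is compacting.

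In that case $\chi$ has a homomorphic section $a\mapsto t^a$, so $G=N\rtimes\Z$ or $N\rtimes\R$. By \cite[Theorems A and B]{CCMT}, the groups having a height with non-compact kernel are the amenable non-elementary Gromov hyperbolic groups. Examples are $\Aff(\R)$, $\Aff(\mathbb Q_p)$ and the non-exceptional closed subgroups of $\Aff(\T)$, for which $\chi=-\phi$ in the notation of \cite{Br}.

We record four elementary facts.
\begin{itemize}
\item[(H1)] A compacting automorphism of a non-compact group strictly decreases Haar measure, because we may take $m(C)>m(K)$.
\item[(H2)] If $\chi$ is a height, every character of an open subgroup $G'$ of finite index is a multiple of $\chi$. Indeed it is conjugation invariant, hence bounded, hence zero, on $N\cap G'$.
\item[(H3)] If $\alpha$ is compacting, the elements with relatively compact two-sided orbit form a compact invariant subgroup $J=\bigcap_{n\in\Z}\alpha^n(K)$. For compact $C$, all accumulation points of the sets $\alpha^n(C)$ lie in $J$, so these sets eventually lie in any neighbourhood of $J$.
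\item[(H4)] If $\alpha$ contracts a closed normal vector subgroup $V$ and is compacting on $N/V$, it is compacting on $N$. To see this, lift the absorbing set of $N/V$ to a compact $K$. Then $\alpha^k(K)\subset KB$ for some $k\geq1$ and some ball $B\subset V$, and the sums $B+\alpha^k(B)+\dots+\alpha^{jk}(B)$ stay bounded.
\end{itemize}

\subsection{Random walks}
Let $R_n=X_1\cdots X_n$, where the $X_i$ are independent with law $\mu$. The law is \emph{adapted} if its support generates a dense subgroup, and \emph{transient} if $U=\sum_{n\geq0}\mu^{(n)}$ is finite on compact sets. For compact $K$ the strong Markov property gives
\begin{equation}\label{max}
\PP[\exists n:R_n\in yK]\le U(yK)\le U(K^{-1}K)\,\PP[\exists n:R_n\in yK].
\end{equation}
Call a sequence $y_n\to\infty$ \emph{heavy} if $\liminf U(y_nK)>0$ for some compact $K$. Since $g*U(K)=U(g^{-1}K)$, a transient law is of type II exactly when it has a heavy sequence.

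\subsection{Renewal without a density}

\begin{main}\label{A}
Let $\mu$ be an adapted transient probability on $G$. Assume one of the following:
\begin{itemize}
\item[(a)] $\mu$ has compact support;
\item[(b)] $G$ is compactly generated and is a Lie group modulo a compact normal subgroup (for instance, $G$ is almost connected).
\end{itemize}
If $\mu$ is of type II, then $G$ has a height $\chi$ such that $\chi(y_n)\to+\infty$ along every heavy sequence. In particular, if $G$ is also unimodular, it is a compact extension of $\Z$ or $\R$.
\end{main}

\begin{main}\label{B}
An adapted transient probability $\mu$ with compact support is of type II if and only if $G$ has a height $\chi$ with $\int\chi\,d\mu\ge0$. In that case let $(t^a)$ be a section of $\chi$, and let $m_J$ be the Haar probability of the subgroup $J$ given by {\rm(H3)}.
\begin{enumerate}
\item We have $g*U\to0$ when $g^{-1}$ leaves every set $\{t^a:a\ge0\}K$ with $K$ compact.
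\item As $a\to+\infty$, the measures $m_J*t^{-a}*U$ converge vaguely to a Radon measure $\nu\neq0$. It satisfies $\nu*\mu=\nu$ and is left invariant under $J$ and the $t^a$.
\end{enumerate}
\end{main}

Let $\T$ be the homogeneous tree of degree $q+1\ge3$ with a fixed end. The horocyclic group $\Hor(\T)$ consists of the isometries that fix this end and preserve each horocycle. It is an increasing union of compact open subgroups, so it is unimodular and has no non-zero character.

\begin{main}\label{C}
The group $\Hor(\T)$ carries a symmetric adapted transient probability of type II, for which the displacement of a vertex has a finite exponential moment.
\end{main}

We do not know whether compact generation alone suffices in Theorem \ref{A}.

The proof of Theorem \ref{A} runs as follows. In place of equicontinuity we use the finite energy of the potential, which makes it vary slowly under a dense subgroup. Apart from groups of at most quadratic growth, we then find a character that tends to $+\infty$ along heavy sequences. For Lie groups this comes from actions by similarities. For totally disconnected groups it comes from a weighted energy estimate (Proposition \ref{td}). Ladder times reduce the problem to a walk along which the character increases, and for such a walk the character is always a height (Proposition \ref{pos}).

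\section{Preliminary results and an energy bound}

\subsection{Slow variation of the potential}
Put $Pv(y)=\int v(s^{-1}y)\,\mu(ds)$ and $\nabla_sv(y)=v(s^{-1}y)-v(y)$. For $v\in L^2(m)$ let
\[
\cE(v)=\langle v-Pv,v\rangle=\tfrac12\int\|\nabla_sv\|_2^2\,\mu(ds).
\]

\begin{lem}\label{energy}
Let $\mu$ be transient, let $0\le\varphi\in C_c(G)$, and set $u(y)=\int\varphi(x^{-1}y)\,U(dx)$. There are $v_j\in L^2$, with $0\le v_j\le u$ and $v_j\to u$ pointwise, and a subgroup $\Gamma$ of full $\mu$-measure, such that for every $s\in\Gamma$
\[
\lim_j\|\nabla_s(u-v_j)\|_2=0\qquad\text{and}\qquad\lim_{y\to\infty}\bigl(u(sy)-u(y)\bigr)=0 .
\]
\end{lem}

\begin{proof}
For $\kappa<1$ the function $u_\kappa=\sum\kappa^nP^n\varphi$ lies in $L^2$ and satisfies $u_\kappa-Pu_\kappa\le\varphi$. Hence $\cE(u_\kappa)\le\langle\varphi,u\rangle<\infty$. As $\kappa\uparrow1$, the gradients of $u_\kappa$ converge to that of $u$ pointwise, and therefore weakly in $L^2(\mu\otimes m)$. Mazur's lemma gives convex combinations $v_j$ of the $u_\kappa$ with $\kappa\ge1-1/j$ such that
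\[
\sum_j\int\|\nabla_s(u-v_j)\|_2^2\,\mu(ds)<\infty .
\]
So the set $\Gamma$ where the first limit holds has full measure, and it is clearly a subgroup.

By \eqref{max}, $\sup_y|u(yk)-u(y)|\to0$ as $k\to e$. The same is true of $\nabla_su$. For $s\in\Gamma$ this function is in $L^2$, so it vanishes at infinity.
\end{proof}

Fix countably many $\varphi\le1$ such that each compact set lies in $\{\varphi=1\}$ for one of them. From now on $\Gamma$ denotes the intersection of the corresponding subgroups; it is dense when $\mu$ is adapted. The lemma shows that if $y_n\to\infty$ and $U(y_nK)\ge c$, then for some compact $K'$
\begin{equation}\label{slow}
\liminf_nU(sy_nK')\ge c\qquad\text{for every }s\in\Gamma .
\end{equation}

\subsection{A criterion for vanishing}

\begin{lem}\label{spread}
Let $\Omega\subset G$, and let $S\subset\Gamma$ be finite and symmetric with $e\in S$. Suppose that for each $\ell\geq1$ there is a probability $\nu_\ell$ on $S^{C\ell}$, carried by elements $s$ with $s\Omega\subset\Omega$, such that for every compact $K$
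\[
\nu_\ell\{s:sy\in y'K\}\le C_K\ell^{-5/2}\qquad(y\in\Omega,\ y'\in G).
\]
Then $\Omega$ contains no heavy sequence.
\end{lem}

\begin{proof}
Fix a compact neighbourhood $B$ of $e$. For $y\in\Omega$ put $p_0=1_{yB}$ and $p_{j+1}=\nu_{2^j}*p_j$. Each $p_j$ is an average of functions $1_{y''B}$ with $y''\in\Omega$. Thus $\|p_j\|_1=m(B)$ and $\|p_j\|_\infty\le C2^{-5j/2}$, whence $\|p_j\|_2\le C2^{-5j/4}$. Write $D(v)=\max_{s\in S}\|\nabla_sv\|_2$. For $v\in L^2$,
\[
\Bigl|\int_{yB}v\,dm\Bigr|\le\sum_j|\langle v,p_{j+1}-p_j\rangle|\le C\sum_j2^jD(v)\|p_j\|_2\le C'D(v).
\]
Apply this to $v_i-v_j$ and let $i\to\infty$. We get $\int_{yB}(u-v_j)\,dm\le C'D(u-v_j)$, which tends to zero with $j$, uniformly in $y\in\Omega$. Since $v_j\in L^2$, it follows that $\int_{yB}u\,dm\to0$ as $y\to\infty$ in $\Omega$. If $\varphi=1$ on $K^{-1}B$, this integral is at least $m(B)U(yK)$.
\end{proof}

\subsection{Ladder times}
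Given a character $\chi$, put $S_n=\chi(R_n)$ and $T_a=\inf\{n:S_n>a\}$. The next argument adapts the treatment of the centred case in \cite[Section 3.2]{Br}.

\begin{lem}\label{ladder}
Let $\mu$ be adapted and of type II, and suppose that $\chi\to+\infty$ along every heavy sequence. Then $T_0$ is almost surely finite, and the law $\mu_+$ of $R_{T_0}$ is adapted. For every heavy sequence $(y_n)$ there are a compact $L$ and a constant $c_0$ with
\begin{equation}\label{first}
\liminf_n\PP[R_{T_{a_n}}\in y_nL]>0,\qquad a_n=\chi(y_n)-c_0 .
\end{equation}
In particular $(y_n)$ is heavy for $\mu_+$.
\end{lem}

\begin{proof}
Let $U(y_nK)\ge c>0$, $c_0=1+\max_K|\chi|$ and $T=T_{a_n}$. The walk cannot enter $y_nK$ before time $T$, so
\[
c\le\E\bigl[U(R_T^{-1}y_nK);\,T<\infty\bigr],\qquad\chi(R_T^{-1}y_n)\le c_0 .
\]
By hypothesis, the set $\{y:\chi(y)\le c_0,\ U(yK)\ge c/2\}$ lies in a compact set $L^{-1}$. As $U(yK)$ is bounded, \eqref{first} follows. Hence $\sup S_n=\infty$ with positive probability, which forces $T_0<\infty$ almost surely. Each $T_a$ is an ascending ladder time, so $(y_n)$ is heavy for $\mu_+$.

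Let $H$ be the closed group generated by $\supp\mu_+$. It contains almost every step on which $\chi>0$. Given $X_1=b$, with positive probability all the steps $X_2,\dots,X_{T_0}$ have $\chi>0$. Since $R_{T_0}\in H$, we get $b\in H$ for $\mu$-almost every $b$. So $H=G$.
\end{proof}

\section{Lie groups}

In this section $\mu$ is adapted and of type II on $G$. By \cite{DG}, $G$ is amenable.

\subsection{Groups of polynomial growth}
A group of isometries of $\R^d$ is \emph{cobounded} if every point is within a bounded distance of one of its orbits, fixed in advance. It need not be closed.

\begin{lem}\label{euclid}
Let $\Lambda\subset\Isom(\R^d)$ be cobounded. If $d\le2$, it contains $d$ independent translations. If $d\ge3$, there are a finite $S\subset\Lambda$ and probabilities $\nu_\ell$ on $S^{C\ell}$ such that
\[
\nu_\ell\{g:|gx-x'|\le1\}\le C\ell^{-5/2}\qquad(x,x'\in\R^d).
\]
\end{lem}

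The proof is in the Appendix. Call a group \emph{planar} if it has a proper homomorphism with cocompact image to $\Isom(\R^k)$ for some $k\le2$.

\begin{prop}\label{poly}
Let $Q$ be a compactly generated quotient of $G$ that is discrete or has polynomial growth. Then $Q$ is planar.
\end{prop}

\begin{proof}
If $Q$ is discrete and not of polynomial growth, its balls of radius $\ell$ have at least $c\ell^3$ elements, by Gromov's theorem (see \cite[\S5]{Wo}). Lift their uniform measures to $\Gamma$. Lemma \ref{spread} with $\Omega=G$ then contradicts type II.

So $Q$ has polynomial growth. By Losert's theorem \cite[Theorem 2]{Lo}, it has a proper homomorphism with cocompact image to a group $M\rtimes K$, where $M$ is a simply connected nilpotent Lie group and $K$ is compact. Thus $\Gamma$ acts coboundedly by isometries on $M/[M,M]=\R^d$. Lemmas \ref{euclid} and \ref{spread} give $d\le2$. If $M$ is Abelian we are done.

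Otherwise $M$ has the Heisenberg group $H$ as a characteristic quotient. The image $\bar K$ of $K$ in its automorphism group acts faithfully on $H/[H,H]=\R^2$. By Lemma \ref{euclid}, the image of $\Gamma$ in $H\rtimes\bar K$ contains elements $a,b\in H$ with independent projections to $\R^2$. Let $\nu_\ell$ be uniform on the words $a^ib^j[a,b]^k$ with $0\le i,j,k<\ell$.

Conjugation preserves the length of a translation of $\R^2$ and acts by $\pm1$ on the centre of $H$. Hence requiring $sy$ to lie in a given left translate of a compact set leaves boundedly many choices of $(i,j)$, and then boundedly many choices of $k$. Lemma \ref{spread} again gives a contradiction.
\end{proof}

\begin{prop}\label{planar}
If $G$ is planar, it has a proper character $\chi$ that tends to $+\infty$ along every heavy sequence. In particular $\chi$ is a height.
\end{prop}

\begin{proof}
Dividing by a compact kernel, we may assume that $G$ is closed and cocompact in $\Isom(\R^k)$, with $k=1$ or $2$.

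Let $k=1$. The translations form a subgroup $G^+$ of index at most two, and the walk induced on $G^+$ has potential $U|_{G^+}$. By the classical renewal theorem \cite[XI.9]{Fe}, this potential vanishes at one end at least, say at $-\infty$. The time needed to return to $G^+$ is finite, so every heavy sequence satisfies $y_n0\to+\infty$. By \eqref{slow}, $\Gamma$ contains no reflection. Hence $G=G^+$.

It remains to exclude $k=2$. Put $h_r(x)=\PP[\exists n:|R_n0-x|\le r]$. We use Lemma \ref{energy} in the ambient group $\Isom(\R^2)$, with test functions of the form $\varphi_0(|g0|)$. The potentials are then functions on the plane:
\[
u(x)=\sum_n\E\,\varphi_0(|R_n0-x|).
\]
The group $\Gamma$ contains two independent translations $e_1,e_2$, spanning a parallelogram $\Pi$. By \eqref{max} and \eqref{slow}, there are $r,c>0$ and points $x_n$ with $\liminf_nh_r(x_n+je_1)>c$ for all $j\in\Z$.

Take $\varphi_0=1$ on $[0,2r+2\operatorname{diam}\Pi]$ and set $\bar u(x)=\int_\Pi u(x+p)\,dp$. Since $\nabla_{e_i}u\in L^2$, the ordinary gradient of $\bar u$ is square integrable. By Cauchy--Schwarz, the oscillation $\omega(\rho)$ of $\bar u$ on the circle $|x|=\rho$ satisfies $\int\omega(\rho)^2\,d\rho/\rho<\infty$. Put $c_1=|\Pi|c^2/8$, and call $j\geq1$ \emph{bad} if $\omega>c_1$ throughout $I_j=[j|e_1|,(j+1)|e_1|]$. The reciprocals of the bad integers have a finite sum. We can therefore choose inductively $M\ge2/c$ integers $j_1<\dots<j_M$ whose differences are as large as we like and not bad.

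For large $n$, each ball $B(x_n+j_ie_1,r)$ is visited with probability at least $c$. By the second moment inequality, some two of them are both visited with probability at least $c^2/2$, hence in a specified order with probability at least $c^2/4$. Let $j$ be the difference of the two integers. The Markov property gives a point $z$ with $\bigl||z|-j|e_1|\bigr|\le r$ and $h_r(z)\ge c^2/4$. So $\bar u\ge2c_1$ somewhere on each circle with radius in $I_j$. As $j$ is not bad, $\bar u\ge c_1$ everywhere on one of these circles.

We have found constants $r',c'>0$ and arbitrarily large $\rho$ such that $h_{r'}\ge c'$ on the whole circle of radius $\rho$. With probability at least $c'^2$, the process $R_n0$ thus comes within $r'$ of a point of that circle and afterwards returns to $B(0,2r')$. Letting $\rho\to\infty$ contradicts transience.
\end{proof}

\subsection{Actions by similarities}

\begin{lem}\label{sim}
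Let $G'\subset G$ be open of finite index. Suppose that $G'$ acts continuously on $\R^d$, $d\geq1$, by similarities of ratio $e^{\psi}$, that $\psi\neq0$, and that the action contains all translations. Then $\psi\to+\infty$ along every heavy sequence contained in $G'$.
\end{lem}

\begin{proof}
Let $\Lambda$ be the image of the commutator subgroup of $\Gamma\cap G'$. It consists of isometries. Every translation is a commutator in the image of $G'$, so $\Lambda$ is cobounded.

If $d\ge3$, take the measures $\nu_\ell$ of Lemma \ref{euclid}. If $d\le2$, take a non-zero translation $\tau\in\Lambda$ and an element $t\in\Gamma\cap G'$ of ratio at least $3$. The subset sums of the translations $t^j\tau t^{-j}$, $0\le j\le3\log_2\ell$, are uniformly separated and have word length $O(1+\log^2\ell)$. Their uniform measure $\nu_\ell$ satisfies the same bound as in Lemma \ref{euclid}.

Lift $\nu_\ell$ to $\Gamma\cap G'$ and put $\Omega=\{y\in G':\psi(y)\le M\}$. If $y\in\Omega$ and $s,s'\in\supp\nu_\ell$ satisfy $sy,s'y\in y'K$, then $|sy0-s'y0|\le C_Ke^M$. So Lemma \ref{spread} applies to $\Omega$, for every $M$.
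\end{proof}

\subsection{Classification}

\begin{prop}\label{lie}
Theorem \ref{A} holds under hypothesis {\rm(b)}.
\end{prop}

\begin{proof}
We may assume that $G$ is a Lie group. Call a quotient $Q$ of $G$ \emph{good} if it has a height that tends to $+\infty$ along all heavy sequences of $G$. We prove by induction on $\dim Q$ that every quotient is planar or good. Proposition \ref{planar} then finishes the proof.

Dimension zero is covered by Proposition \ref{poly}. Both properties lift through a compact kernel, so we may assume that $Q$ has no non-trivial compact connected normal subgroup. Since $Q^\circ$ is amenable, its nilradical is then non-trivial and simply connected. Let $V$ be a minimal non-zero $Q$-invariant subspace of the centre of the nilradical.

By Moore's theorem \cite{Mo}, a closed amenable subgroup of $\mathrm{GL}(V)$ has a finite index subgroup that is block triangular, with similarities as diagonal blocks. As $V$ is irreducible, there is an open normal subgroup $Q'$ of finite index for which $V=\bigoplus V_i$, each $V_i$ is irreducible, and $Q'$ acts on $V_i$ by similarities of ratio $e^{\psi_i}$. The characters $\psi_i$ are conjugate under $Q$ and factor through $Q'/V$. We are free to shrink $Q'$ and decompose $V$ again.

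\smallskip
\emph{Case 1: $Q/V$ is planar and the $\psi_i$ vanish.} The group $Q/V$ is quasi-isometric to $\R^k$, so it is compactly presented with at most quadratic Dehn function. A word of length $n$ in $Q$ that lies in $V$ is therefore a product of $O(n^2)$ conjugates of elements of a fixed compact subset of $V$. Since $Q$ acts boundedly on $V$, its norm is $O(n^2)$. So $Q$ has polynomial growth, and is planar by Proposition \ref{poly}.

\smallskip
\emph{Case 2: $Q/V$ is planar and the $\psi_i$ do not vanish.} A closed cocompact subgroup of $\Isom(\R^2)$ with infinitely many linear parts contains all orientation preserving motions, and has no non-zero character. So after shrinking $Q'$ we may assume that $Q'/V$ is Abelian modulo a compact normal subgroup.

We claim that $Q'$ acts on $V_i$ as in Lemma \ref{sim}. Let $H=Q'/\bigoplus_{j\ne i}V_j$. The preimage in $H$ of the compact subgroup above splits as $V_i\rtimes C$, with $C$ compact and unique up to conjugation by $V_i$. The fixed space of $C$ in $V_i$ is $H$-invariant, so it is $0$ or $V_i$.
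\begin{itemize}
\item If it is $0$, the normalizer of $C$ is a complement to $V_i$ in $H$.
\item If it is $V_i$, then $C$ is normal and $H/C$ is Abelian modulo $V_i$. Take $t\in H/C$ with $\psi_i(t)\neq0$. Then $V_i$ acts simply transitively by conjugation on the coset $tV_i$, which contains the conjugacy class of $t$. So the centralizer of $t$ is a complement to $V_i$ in $H/C$.
\end{itemize}
The action on the cosets of the complement proves the claim.

Put $\chi=\log|\det\Ad|_V|$, which equals $\sum_i(\dim V_i)\psi_i$ on $Q'$. By \eqref{slow}, every heavy sequence has a subsequence that an element of $\Gamma$ moves to a heavy sequence lying over $Q'$. Hence Lemma \ref{sim} shows that $\chi\to+\infty$ along all heavy sequences. The image in $Q/V$ of the law $\mu_+$ of Lemma \ref{ladder} is adapted. It is transient because $\chi$ increases along it, and it is of type II. By Proposition \ref{planar}, $Q/V$ is a compact extension of $\Z$ or $\R$. So $\chi$ is proper on $Q/V$, and each $\psi_i$ is a multiple of $\chi$, necessarily a positive one. By (H4), $Q$ is good.

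\smallskip
\emph{Case 3: $Q/V$ is good and not planar.} Let $\chi$ be its height and $N$ the kernel of $\chi$ in $Q$. By (H2) and conjugacy, $\psi_i=\beta\chi$ with $\beta$ independent of $i$. If $\beta>0$, then $Q$ is good by (H4). We show that $\beta\le0$ is impossible.

Choose a section of $\chi$ in $Q$ and an element $t$ of it with $\chi(t)>0$. Put $\alpha=\Ad(t^{-1})$ and $\mathfrak c=\{Y:\alpha^nY\to0\}$. Since $N/V$ is not compact, (H1) gives $\mathfrak c\ne0$. If $\beta\le0$, then $\mathfrak c\cap V=0$.

For $Y\in\mathfrak c$ and $0\neq v\in V$ we have $[Y,v]\in V$ and $|\alpha^n[Y,v]|=o(|\alpha^nv|)$. All non-zero vectors of $V$ grow at the same rate, up to constants, so $[Y,v]=0$. For $x\in N$ write $t^{-n}xt^n=k_nv_n$, with $k_n$ bounded and $v_n\in V$. Then
\[
\alpha^n\Ad(x)Y=\Ad(k_n)\alpha^nY\to0 .
\]
Thus $\mathfrak c$ is invariant under $N$ and under the section, hence under $Q$. It is an ideal with a contracting automorphism, so it is nilpotent and lies in the nilradical. Therefore $B=\exp\mathfrak c$ is a closed normal subgroup contained in $N$, and $V$ embeds in $Q/B$ as a closed subgroup of $\ker\chi$.

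By induction $Q/B$ is planar or good. If it is planar, the argument with $\mu_+$ in Case 2 makes $\chi$ proper on $Q/B$, which is absurd. If it is good, then $\chi$ is a positive multiple of its height by (H2), so $\alpha$ is compacting on $V$. This contradicts $\beta\le0$.
\end{proof}

\section{General locally compact groups}

\subsection{An estimate on totally disconnected groups}
Let $Q$ be totally disconnected and let $\mu$ be an adapted probability on $Q$ with compact support. Fix a compact open subgroup $V$, with $m(V)=1$, and put $u(y)=U(yV)$.

\begin{prop}\label{td}
If $Q$ is unimodular and not of polynomial growth, then $u\in L^2(Q)$. If $Q$ is not unimodular, then $u\le C\Delta^{-\gamma}$ for some $C,\gamma>0$.
\end{prop}

The function $u$ is right $V$-invariant, but for singular $\mu$ it has no evident regularity along the cosets $Vy$. We regard it as a vector valued function on $V\backslash Q$ and test its equation against a small negative power of its norm. This is modelled on the $L^p$ estimates, for $p$ close to $2$, in the theory of elliptic operators \cite{Me,CM}.

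Let $\tilde\mu$ be the symmetrization of $\mu$ and $\Sigma$ its support. For $z\in L^2(Q)$ and a non-empty compact open set $B$, define
\[
z_B(y)=\Bigl(\frac1{m(B)}\int_Bz(xy)^2\,m(dx)\Bigr)^{1/2}.
\]
If $W$ is a compact open subgroup and $\Phi$ is a bounded left $W$-invariant function, then $\int z^2\Phi\,dm=\int z_W^2\Phi\,dm$.

\begin{lem}\label{kato}
For all such $B,B'$ we have $\|z_B-z_{B'}\|_2^2\le C_{B,B'}\cE(z)$. In particular $\|\nabla_kz_V\|_2^2\le C\cE(z)$ for $k$ in a given compact set.
\end{lem}

\begin{proof}
Both sets are finite unions of left cosets of one compact open subgroup $W$, and $z_B$ lies between the least and the greatest $z_{sW}$ with $sW\subset B$. So it suffices to compare $z_{sW}$ with $z_W$. The triangle inequality in $L^2(W)$ gives $\|z_{sW}-z_W\|_2\le\|\nabla_{s'}z\|_2$ for every $s'\in sW$. By adaptedness some power $\tilde\mu^{(n)}$ charges $sW$, and
\[
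\int\|\nabla_{s'}z\|_2^2\,\tilde\mu^{(n)}(ds')\le2n^2\cE(z).
\]
Averaging over $s'\in sW$ proves the first claim. The second follows because $z_V(ky)=z_{Vk}(y)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{td}]
Fix $\kappa,\eps\in(0,1)$ and $\theta\in(0,\frac12)$. Put $\eta=\theta/(1-\theta)$ and
\[
v=\sum_n\kappa^nP^n1_V,\qquad F=\max(v_V,\eps),\qquad z=vF^{-\theta},\qquad g=z_V,\qquad H=F^{1-\theta}.
\]
Then $v=zH^\eta$, $g=v_VF^{-\theta}$ and $H=\max(g,\eps^{1-\theta})$. All these functions are bounded and right $V$-invariant, and $g$ and $H$ are also left $V$-invariant. Constants will not depend on $\kappa$ or $\eps$.

\smallskip
\emph{Step 1: the weighted energy bound.} Let $\tau_s(y)=H(s^{-1}y)/H(y)$. From $\tau^\eta\le1+\eta(\tau-1)$ we get
\begin{equation}\label{test}
\langle v-Pv,zH^{-\eta}\rangle\ge\cE(z)-\eta\int I_s\,\mu(ds),\qquad I_s=\int z(y)z(s^{-1}y)\bigl(\tau_s(y)-1\bigr)\,m(dy).
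\end{equation}
The subgroup $W=V\cap\bigcap_{s\in\Sigma}sVs^{-1}$ is open, and $\tau_s$ is left $W$-invariant for $s\in\Sigma$. Since $z_W\le Cg\le CH$, Lemma \ref{kato} gives
\begin{equation}\label{tau}
\|z(\tau_s-1)\|_2\le\|(z_W+g)(\tau_s-1)\|_2\le C\|\nabla_sH\|_2\le C\|\nabla_sg\|_2\le C'\cE(z)^{1/2}.
\end{equation}
Now split
\[
I_s=\int z\,(\tau_s-1)\nabla_sz\,dm+\int(z_W^2-g^2)(\tau_s-1)\,dm+\int g^2(\tau_s-1)\,dm .
\]
By \eqref{tau}, the first term is at most $C\cE(z)^{1/2}\|\nabla_sz\|_2$. The second is at most $C\cE(z)$, by \eqref{tau} and Lemma \ref{kato} applied to $z_W-g$.

The third term is non-positive. Indeed $g=H$ except where $H=\eps^{1-\theta}$, and at such points $\tau_s\ge1$. So $g^2(\tau_s-1)\le H\nabla_sH$ everywhere. As $H-\eps^{1-\theta}$ lies in $L^1\cap L^2$, we have $\int H\nabla_sH\,dm=-\frac12\|\nabla_sH\|_2^2\le0$.

Thus $\int I_s\,\mu(ds)\le C\cE(z)$, with $C$ independent of $\theta$. Fix $\theta$ so that $C\eta\le\frac12$. We have $v-Pv\le1_V$, and on $V$ we have $v=F=v(e)\ge1$. Hence \eqref{test} yields
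\begin{equation}\label{key}
\cE(z)\le2v(e)^{1-2\theta}\le2g(e).
\end{equation}

\smallskip
\emph{Step 2: the unimodular case.} Join $Vy$ to $Vky$ for $k\in V\Sigma V$. This makes $V\backslash Q$ a connected, locally finite, vertex-transitive graph with the same growth as $Q$. When such a graph does not have polynomial growth, it satisfies the Sobolev inequality $\|g\|_p\le C_p\|\nabla g\|_2$ for all $p>2$ and $g\in\ell^2$. This follows from the theorems of Trofimov and of Coulhon and Saloff-Coste; see \cite[\S\S4--5]{Wo}.

Take $p=2/(1-\theta)$. By Lemma \ref{kato} and \eqref{key},
\[
\|g\|_p^2\le Cg(e)\le C\|g\|_p ,
\]
so $\|g\|_p\le C$. As $\eps\to0$, $g^p$ increases to $v_V^2$. Hence $\|v\|_2=\|v_V\|_2\le C'$, and we let $\kappa\to1$.

\smallskip
\emph{Step 3: the non-unimodular case.} Take $t\in\Sigma$ with $\Delta(t)>1$. The function $y\mapsto g(ty)-g(y)$ is constant on $Wy$, a set of measure $m(W)\Delta(y)$. By Lemma \ref{kato} and \eqref{key},
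\[
|g(ty)-g(y)|^2\le Cg(e)/\Delta(y).
\]
Also $g(y)^2\Delta(y)\le\|g\|_2^2$, so $g(t^jy)\to0$. Summing along the sequence $t^jy$ gives $g(y)^2\le Cg(e)/\Delta(y)$. Taking $y=e$ bounds $g(e)$, and hence $\cE(z)$. It follows that $H\le\eps^{1-\theta}+C\Delta^{-1/2}$.

Next we write
\[
\nabla_sv(y)=H(s^{-1}y)^\eta\,\nabla_sz(y)+H(y)^\eta z(y)\bigl(\tau_s(y)^\eta-1\bigr).
\]
We have $|\tau^\eta-1|\le|\tau-1|$, and a right $V$-invariant function is bounded by its $L^2$ norm. Using \eqref{tau} and letting $\eps\to0$, we obtain
\[
\int|\nabla_sv(y)|^2\,\tilde\mu(ds)\le C\Delta(y)^{-\eta}.
\]
Choose $\delta>0$ with $\tilde\mu\{\Delta\ge1+\delta\}>0$. For each $y$ there is then an $s$ with $\Delta(s)\ge1+\delta$ and $|v(sy)-v(y)|\le C\Delta(y)^{-\eta/2}$. Iterating gives a sequence that tends to infinity, and $v$ vanishes at infinity. Hence $v(y)\le C\Delta(y)^{-\eta/2}$, and we let $\kappa\to1$.
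\end{proof}

\subsection{Walks with an increasing character}
The next result needs no hypothesis on the group or on the support. When $\chi=1$ almost surely it is essentially Jaworski's theorem \cite{Ja}. The covering argument in Step 2 is in the spirit of Willis's theory of tidy subgroups \cite{Wi}.

\begin{prop}\label{pos}
Let $\mu$ be adapted and of type II on $G$. If a character $\chi$ is positive $\mu$-almost everywhere, then it is a height.
\end{prop}

\begin{proof}
The measure $U$ is finite on each set $\{\chi\le M\}$, so $\chi\to+\infty$ along heavy sequences. Thus the renewal measure $U_\chi$ of $S_n$ does not vanish at $+\infty$, and $\E S_1<\infty$. If $G$ is almost connected, we conclude by Proposition \ref{lie} and (H2). Assume that it is not. Rescale $\chi$ so that $A=\overline{\chi(G)}$ is $\Z$ or $\R$.

\smallskip
\emph{Step 1: the most visited cosets at each level.} Let $V$ be an open subgroup with $V/G^\circ$ compact, so that $G/V$ is infinite. For $0\le\varphi\in C_c(A)$ put
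\[
w(x,a)=\sum_n\E\bigl[1_{\{R_nV=x\}}\,\varphi(a-S_n)\bigr]\qquad(x\in G/V,\ a\in A).
\]
The sums $\sum_xw(x,a)=U_\chi*\varphi(a)$ are bounded, and $w$ is uniformly continuous in $a$, uniformly in $x$. By type II we can choose $\varphi$ with $\limsup_{a\to\infty}\max_xw(x,a)>0$. Lemma \ref{energy}, applied in $(G/G^\circ)\times A$, gives a dense subgroup $\Gamma$ of $G$ such that
\begin{equation}\label{w}
\lim_{a\to\infty}\,\sup_x|w(sx,a+\chi(s))-w(x,a)|=0\qquad(s\in\Gamma).
\end{equation}

Let $\sigma_k(a)$ be the sum of the $k$ largest values of $w(\cdot,a)$. Conditioning on the first step shows that
\[
r(a):=\varphi(a)+\E\,\sigma_k(a-S_1)-\sigma_k(a)\ge0 .
\]
Both $\sigma_k$ and $r$ vanish near $-\infty$, so $\sigma_k=U_\chi*(\varphi-r)$. Thus $U_\chi*r$ is bounded, and $r$ is integrable by Blackwell's theorem. The key renewal theorem \cite[XI.1]{Fe} now shows that $\sigma_k(a)$ converges as $a\to\infty$. (If $A=\R$, first convolve with a test function, then use uniform continuity.)

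So the $k$-th largest value of $w(\cdot,a)$ has a limit $l_k$, with $l_1>0$ and $\sum l_k<\infty$. Choose $k$ with $l_k>l_{k+1}$. For large $a$, let $F_a\subset G/V$ be the set where the $k$ largest values are taken. The gap $l_k>l_{k+1}$ and \eqref{w} give, for each $s\in\Gamma$,
\begin{equation}\label{F}
sF_a=F_{a+\chi(s)}\qquad\text{for all large }a.
\end{equation}
If $A=\R$, then $F_a$ is eventually locally constant, hence constant. It is then a finite $\Gamma$-invariant subset of $G/V$, which is impossible. Therefore $A=\Z$, and $N=\ker\chi$ is open.

\smallskip
\emph{Step 2: the totally disconnected part.} Take $t\in\Gamma$ with $\chi(t)=1$ and put $\alpha(x)=t^{-1}xt$. By \eqref{F}, there is a finite set $F$ with $F_n=t^nF$ for large $n$. We work modulo $G^\circ$. The stabilizer $W$ of $F$ is a compact open subgroup of $N/G^\circ$. By \eqref{F} again, each $x\in\Gamma\cap N$ satisfies $\alpha^n(x)\in W$ for large $n$.

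By density, $\alpha(W)\subset WD$ for a finite set $D\subset\Gamma\cap N$. Therefore
\[
\alpha^n(W)\subset W\,D\,\alpha(D)\cdots\alpha^{n-1}(D).
\]
From some index on, all these factors lie in $W$. So the sets $\alpha^n(W)$, $n\ge0$, lie in one compact set $C_0$. Any compact subset of $N/G^\circ$ lies in $WD'$ for a finite $D'\subset\Gamma\cap N$, so its images eventually lie in $C_0W$. Thus $\alpha$ is compacting on $N/G^\circ$.

Let $W'$ be a compact open subgroup containing the group $J$ of (H3). Since $\alpha^n(W')\subset W'$ for large $n$, the intersection $\bigcap_{n\ge0}\alpha^{-n}(W')$ reduces to a finite one. Its preimage $O$ in $N$ is open and almost connected, and the groups $O_n=\alpha^{-n}(O)$ increase to $N$.

Now let $t'=t^jx$ be any element with $j=\chi(t')\ge1$ and $x\in N$. Then
\[
t'^{\,n}=t^{jn}\,\alpha^{j(n-1)}(x)\cdots\alpha^j(x)\,x .
\]
All but finitely many of the $\alpha^i(x)$ lie in $O$, so $t^{-jn}t'^{\,n}$ is bounded modulo $G^\circ$. Hence conjugation by $t'^{-1}$ is also compacting on $N/G^\circ$.

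\smallskip
\emph{Step 3: the connected part.} Let $E_n$ be the largest compact normal subgroup of $O_n$. We claim that $E_n=E_{n+1}\cap O_n$; only $E_n\subset E_{n+1}$ needs proof. The Lie group $L=O_{n+1}/E_{n+1}$ has no non-trivial compact normal subgroup, and hence neither has $L^\circ$. The image of $E_n$ in $L$ is compact and normalized by $L^\circ$. So it meets $L^\circ$ trivially, is finite, and has finitely many conjugates. By Dietzmann's lemma these generate a finite normal subgroup, which must be trivial.

Thus $E=\bigcup E_n$ is closed and normal in $G$, and $G/E$ is a Lie group. Its open subgroups $O_n/E_n$ increase and all have the same finite number of components, so they all equal $N/E$. In particular $G/E$ is compactly generated. The image of $\mu$ in $G/E$ is adapted, transient and of type II. By Proposition \ref{lie} and (H2), $\chi$ is a height on $G/E$.

Finally, the map $N\to N/G^\circ\times N/E$ is proper: the preimage of a compact set lies in some $O_n$, and $O_n\to N/E$ is proper. Conjugation by the inverse of any element with $\chi>0$ is compacting on both factors, hence on $N$.
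\end{proof}

\subsection{Proof of Theorem \ref{A}}
Only case (a) remains. Here $G$ is compactly generated. Put $Q=G/G^\circ$.

If $Q$ has polynomial growth, it has a compact open normal subgroup (see \cite{Lo}). Its preimage in $G$ is almost connected, so $G$ satisfies (b) and Proposition \ref{lie} applies.

Otherwise we apply Proposition \ref{td} to the image of $\mu$ in $Q$. Let $(y_n)$ be heavy. Suppose that $Q$ is unimodular. By \eqref{slow} there is a single compact set $C\subset Q$ that contains the image of $sy_n$ for each $s\in\Gamma$ and all large $n$. Then $\Gamma$ maps into $CC^{-1}$ and $Q$ is compact, a contradiction.

So $Q$ is not unimodular. Now \eqref{slow} gives $\limsup_n\Delta_Q(sy_n)\le C$, with $C$ independent of $s\in\Gamma$. Hence $\chi=-\log\Delta_Q$ tends to $+\infty$ along every heavy sequence. By Lemma \ref{ladder}, and Proposition \ref{pos} applied to $\mu_+$, it is a height.

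The last assertion of the theorem follows from (H1).\qed

\section{Limit measures of the potential kernel}

\subsection{Compactly supported laws: proof of Theorem \ref{B}}
If $\mu$ is of type II, the height of Theorem \ref{A} satisfies $\PP[\sup S_n=\infty]>0$, so its mean is non-negative.

Conversely, let $\chi$ be a height with non-negative mean, so that all the $T_a$ are finite. Put $\alpha_a(x)=t^{-a}xt^a$ and write $X_k=b_kt^{\chi(X_k)}$, where the $b_k$ lie in a fixed compact subset of $N$. For $0\leq a\in\chi(G)$ and $T=T_a$,
\begin{equation}\label{prod}
t^{-a}R_T=\alpha_{a-S_0}(b_1)\,\alpha_{a-S_1}(b_2)\cdots\alpha_{a-S_{T-1}}(b_T)\;t^{S_T-a}.
\end{equation}
Choose a compact set $K\ni e$ in $N$ that eventually absorbs every compact set under the $\alpha_a$ and contains all $\alpha_a(b_k)$ with $a\ge0$. For a suitable $h>0$, the sets $K_j=\alpha_{hj}(K)$, $j\in\Z$, satisfy $K_{j+1}^3\subset K_j$. As in the Birkhoff--Kakutani metrization lemma,
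\begin{equation}\label{BK}
x_i\in K_{j_i}\ \text{ and }\ \sum_i2^{-j_i}\le2^{-j}\quad\Longrightarrow\quad x_1\cdots x_n\in K_j .
\end{equation}
This follows by induction on $n$, cutting the product into a middle factor and two blocks of at most half the total weight.

The steps of $S_n$ are bounded and have non-negative mean. By the gambler's ruin estimate, the expected number of $k<T$ with $a-S_k\in[i,i+1)$ is at most $C(1+i)$. Hence, uniformly in $a$,
\begin{equation}\label{tail}
\E\sum_{k<T}2^{-\lfloor(a-S_k)/h\rfloor}1_{\{a-S_k\ge D\}}\le C\sum_{i\ge D-1}(1+i)2^{-i/h}.
\end{equation}
With $D=0$, \eqref{prod}--\eqref{tail} show that the variables $t^{-a}R_{T_a}$ are tight. So $t^a$ is heavy as $a\to+\infty$, and $\mu$ is of type II.

By (H2), $\chi$ is then a positive multiple of the height in Theorem \ref{A}. For any heavy sequence $(y_n)$, tightness and \eqref{first} show that $t^{-\chi(y_n)}y_n$ is bounded. This proves (1).

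For (2), cut the path at its ascending ladder times into independent blocks, whose products have law $\mu_+$. Their heights are bounded and, by Lemma \ref{ladder}, generate a dense subgroup of $\chi(G)$. Fix $M$, and let $l$ be the starting time of the last $M$ blocks up to time $T$. By the key renewal theorem, $a-S_l$ and the products of these $M$ blocks converge jointly in law as $a\to\infty$. The limit of $a-S_l$ tends to infinity in probability as $M\to\infty$. We have
\[
t^{-a}R_T=\pi\cdot t^{S_l-a}R_l^{-1}R_T,
\]
where $\pi$ is the product of the first $l$ factors in \eqref{prod}. These factors have $a-S_k\ge a-S_l$. By \eqref{BK}, \eqref{tail} and (H3), $\pi$ lies in a prescribed neighbourhood of $J$ with probability close to one, when $M$ and then $a$ are large. Hence $Jt^{-a}R_{T_a}$ converges in law in $J\backslash G$.

For $f\in C_c(G)$, the function $\Phi(x)=(m_J*x*U)(f)$ is bounded, continuous and left $J$-invariant. If $f$ is supported in $\{\chi>0\}$, then
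\[
(m_J*t^{-a}*U)(f)=\E\,\Phi(t^{-a}R_{T_a}),
\]
which converges. A general $f$ reduces to this case by shifting $a$, since the $t^a$ normalize $J$. The same shift gives the invariance of $\nu$ under the $t^a$. Tightness gives $\nu\ne0$, and $\nu*\mu=\nu$ follows from $U=\delta_e+U*\mu$ and the compactness of the support.\qed

\subsection{The horocyclic group: proof of Theorem \ref{C}}
Let $o$ be a vertex, $V$ its stabilizer, $Y$ its horocycle and $o_n$ its $n$-th ancestor. Let $Y_n\subset Y$ be the set of the $q^n$ descendants of $o_n$ in $Y$. Let $L_n$ be the compact group of isometries that fix $o_n$ and every vertex not descending from it. The $L_n$ increase and their union is dense in $\Hor(\T)$. The group $L_n$ is transitive on $Y_n$ and fixes $Y\setminus Y_n$ pointwise.

Put $n_k=2k^2$ and $y_0=o$. For $k\ge1$ choose $y_k\in Y_{n_k}\setminus Y_{n_{k-1}}$, and an involution $s_k\in L_{n_k}$ that exchanges $y_k$ and $y_{k-1}$. Let $\lambda_k$ be the Haar probability of $L_{n_{k-1}}$. With $p_k$ proportional to $2^{-k^2}$ and $\sum p_k=1$, define
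\[
\mu=\tfrac12\sum_{k\ge1}p_k(\delta_{s_k}+\lambda_k).
\]
This law is symmetric and adapted. A step of index $k$ moves $o$ by at most $4k^2$, so the displacement has an exponential moment.

\smallskip
\emph{Transience.} Let $\mu'=\sum p_k\lambda_k$, with potential $U'$. A convolution of measures $\lambda_k$ equals the one of largest index. The expected time during which the largest index drawn equals $k$ is at most $1/p_{k+1}$. Therefore
\[
U'(V)\le\sum_kq^{-2(k-1)^2}/p_{k+1}<\infty .
\]
On $\ell^2(Y)$, the self-adjoint transition operators satisfy $I-P_\mu\ge\frac12(I-P_{\mu'})$. Comparing their resolvents at $\delta_o$ gives $U(V)\le2U'(V)<\infty$.

\smallskip
\emph{Type II.} Consider the chain $R_n^{-1}y_k$ on $Y$. The point $y_j$, $j\ge1$, is fixed by all steps of index less than $j$ and by those drawn from $\lambda_j$. The first step of any other kind is $s_j$ with probability
\[
\frac{p_j/2}{p_j/2+\sum_{i>j}p_i}=1-O(4^{-j}),
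\]
and it then moves the chain to $y_{j-1}$. The product of these probabilities over all $j\geq1$ is a constant $c>0$. So from every $y_k$ the chain reaches $o$ with probability at least $c$. If $g_ko=y_k$, this says that $U(g_kV)\ge c$. Since $g_k\to\infty$, the walk is of type II.\qed

\section*{Appendix: Proof of Lemma \ref{euclid}}

Passing to a subgroup of finite index, we may assume that the closure $K$ of the linear parts of $\Lambda$ is connected. Suppose that $\Lambda0$ is $r$-dense, and choose a finite symmetric $S\ni e$ such that $S0$ is $(r+1)$-dense in $B(0,2r+2)$. Advancing along a segment, we see that $S^{C\ell}0$ is $(2r+2)$-dense in $B(0,\ell)$. So there is a random $g_\ell\in S^{C\ell}$ such that $g_\ell0$ is uniform on a $1$-separated set of at least $\ell^d$ points of $B(0,C\ell)$.

\smallskip
\emph{$K$ Abelian.} Write $\R^d=F\oplus W$ orthogonally, where $F$ is the fixed space of $K$. The commutators of $\Lambda$ are translations, and they span a $K$-invariant subspace $W'\subset W$. The induced action on $W/W'$ is Abelian and cobounded. Some element of $\Lambda$ has a linear part with no non-zero fixed vector in $W$. Its unique fixed point in $W/W'$ is fixed by all of $\Lambda$, so $W'=W$. If $d\le2$, then $K$ is trivial or $W=\R^2$, and the first assertion follows.

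If $d\geq3$, take translations in $\Lambda$ that form a basis of $W$. Let $\tau$ be independent of $g_\ell$ and uniform on their integer combinations with coefficients in $[0,\ell)$. The $F$-component of $\tau g_\ell x$ lies in a given unit ball with probability at most $C\ell^{-\dim F}$. Given $g_\ell$, the $W$-component does so with probability at most $C\ell^{-\dim W}$. So the law of $\tau g_\ell$ has the required property.

\smallskip
\emph{$K$ non-Abelian.} The group $K'=[K,K]$ is compact, connected and semisimple. Projecting the action to the orthogonal complement of the fixed space of $K'$, we may assume that this space is zero; we still have $d\ge3$. A compact connected semisimple group has no one-dimensional orbit, so all orbits on the unit sphere have dimension at least two. By compactness, a Haar distributed $k\in K'$ satisfies
\[
\PP[\,|kx-x'|\le\delta|x|\,]\le C\delta^2\qquad(x\ne0,\ x'\in\R^d,\ \delta>0).
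\]

The linear parts of $[\Lambda,\Lambda]$ are dense in $K'$, and finitely many of them already generate a dense subgroup. Indeed, take a finite subset whose closed generated group has maximal dimension. Its identity component is normal in $K'$, and the quotient has a dense locally finite subgroup, so it is trivial by Jordan's theorem. Add the corresponding elements of $\Lambda$ and their inverses to $S$.

The Solovay--Kitaev theorem \cite[Lemma 5 and Theorem 6]{Va} says that, in a compact connected semisimple Lie group, the words of length $C\log^A(1/\delta)$ in a finite symmetric set generating a dense subgroup are $\delta$-dense. Take $k$ independent of $g_\ell$, and choose a word $h$ of length at most $L=C\log^A(2\ell)$ whose linear part is within $\ell^{-2}$ of $k$. Then $|h0|\le CL$. Let $\nu_\ell$ be the law of $g=hg_\ell^{-1}$.

Put $\rho=|g_\ell^{-1}x|=|x-g_\ell0|$. If $|gx-x'|\le1$, then for some constant $C_1$
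\[
\bigl|\rho-|x'|\bigr|\le C_1L\qquad\text{and}\qquad|kg_\ell^{-1}x-x'|\le C_1L+\rho\ell^{-2}.
\]
Let $b=\min(\ell,\max(|x'|,2C_1L))$. The first condition puts $g_\ell0$ in a spherical shell of width $2C_1L$. It has probability at most $CLb^{d-1}\ell^{-d}\le CLb^2\ell^{-3}$. Given such a $g_\ell$, the second condition has probability at most $C(L/b)^2$. This is trivial if $|x'|\le2C_1L$; otherwise $\rho\ge|x'|/2$ and the bound for $k$ applies. The product is at most $CL^3\ell^{-3}\le C'\ell^{-5/2}$.\qed

\end{document}
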